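\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\VHT}{\mathcal{V}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{A short proof of the local convergence of random enriched trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of Stufler's theorem that random weighted $\cR$-enriched trees converge locally near the root, for arbitrary weights. It includes Janson's limit theorem for simply generated trees of all three types, on which the original proof relies. The tree is revealed one vertex at a time, and each step follows an explicit rule that remains continuous when a degree becomes infinite. The only asymptotic input is a law of large numbers for the degrees, which we prove directly. The same tools give the limits near a uniformly chosen vertex.
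\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Many large random graphs and maps can be studied locally through an encoding by trees. A flexible encoding is provided by the enriched trees of Labelle~\cite{Lab}, in which the children of each vertex carry a structure from a fixed class $\cR$. Stufler~\cite{St} drew such trees with probability proportional to a product of arbitrary weights on the structures. His first main theorem \cite[Thm.~6.2]{St} states that they always have a local limit near the root. It underlies his results on outerplanar maps, block-weighted graphs and planar maps. We give a short proof of this theorem in full generality; it is Theorem~\ref{te:main} below.

The proof in \cite{St} is a compactness argument on top of Janson's theorem \cite[Thm.~7.1]{Ja} for trees without decorations, and that theorem contains the difficulty. Janson unified and extended results of Kennedy~\cite{Ke}, Aldous and Pitman~\cite{AP}, Jonsson and Stef\'ansson~\cite{JS}, and Janson, Jonsson and Stef\'ansson~\cite{JJS}. He analyses a balls-in-boxes model by truncating the weights and applying a local central limit theorem to varying tilted laws. He then returns to trees by the cycle lemma and treats infinite degrees separately. The shortest earlier route that we know is that of Abraham and Delmas~\cite{AD1,AD2}, through Dwass's formula, the strong ratio limit theorem for random walks, and special convergence-determining classes. It concerns Galton--Watson trees, so it leaves out superexponential weights. The recent argument of Bernard and Stephenson~\cite{BS} for critical multi-type trees takes the convergence of an undecorated skeleton as its input.

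Our proof uses no local central limit theorem, ratio limit theorem, truncation or cycle lemma, and periodic weights need no separate treatment. It has two steps.

\emph{Frequencies.} Each structure $R$ occurs with a limiting frequency $p_R$. If the weights grow at most exponentially, this follows from Hoeffding's inequality, because grafting shows that we condition on an event that is not exponentially rare. Otherwise a single exchange of degrees shows that almost all vertices are leaves.

\emph{Exploration.} Suppose that finitely many vertices have been revealed and that $r$ vertices are waiting to be revealed. The next one carries the structure $R$, of size $|R|$, with probability
\[
	\Big(1+\frac{|R|-1}{r}\Big)\,p_R .
\]
This is exact in the limit tree. In the finite tree it is exact once $p_R$ is replaced by an empirical frequency. The expression is continuous at $r=\infty$, so one induction proves convergence, whether the limit has an infinite spine or a vertex of infinite degree.

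\emph{Origin of the ingredients.} The forest count in Lemma~\ref{le:count} is classical \cite[Sec.~5.3]{Sta}. Lemmas~\ref{le:subexp} and~\ref{le:lln} are known statements; see \cite[Thms.~18.1 and~11.4]{Ja}. We prove the former by combining Otter's equation~\cite{Ot} with Fekete's subadditivity argument. Dividing a concentration bound by the probability of the conditioning event is a standard device, used in \cite{Ja} and in the proof of \cite[Thm.~6.5]{St}. For critical trees, the rule displayed above is a stepwise form of the size-biasing identity of Kesten~\cite{Kes} and Lyons, Pemantle and Peres~\cite{LPP}. What we contribute is the direct proof of the frequencies for all weights, and the use of this rule, up to and including $r=\infty$, to pass to the limit.

\emph{Random vertices.} As a supplement, Theorem~\ref{te:random} recovers the limits near a uniform vertex \cite[Thms.~6.5(1) and~6.6]{St}, which were originally deduced from \cite{St2}. We do not revisit the quantitative refinements, the scaling limit or the applications in~\cite{St}.

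\subsection*{Plan of the paper}
Section~\ref{sec:background} defines the model and its limit, and Section~\ref{sec:tools} lists the textbook facts that we use. The theorems are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. The whole proof of the main theorem is in Section~\ref{sec:proofroot}.

\subsection*{Notation}
We write $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$, $[n]=\{1,\ldots,n\}$ and $(n)_\ell=n(n-1)\cdots(n-\ell+1)$. The root of a tree is $o$, and $d^+(v)$ is the outdegree of a vertex $v$. The \emph{fringe subtree} at $v$ consists of $v$ and its descendants. Total variation distance is denoted by $\dtv$.

\section{Background on enriched and simply generated trees}
\label{sec:background}

\subsection{Random enriched plane trees}
Let $\cR^\kappa$ be a weighted species. All that matters here is that for each $k\ge0$ we have a finite set $\cR[k]$ of \emph{structures} $R$ of size $|R|=k$, with weights $\kappa(R)\ge0$. Put
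\[
	\omega_k=\frac1{k!}\sum_{R\in\cR[k]}\kappa(R),
\]
and assume that $\omega_0>0$ and that $\omega_k>0$ for some $k\ge2$. An \emph{enriched plane tree} $(T,\beta)$ is a plane tree $T$ with a structure $\beta(v)\in\cR[d^+(v)]$ at each vertex $v$.

Give a plane tree the weight $\prod_v\omega_{d^+(v)}$, and let $Z_n$ be the total weight of the plane trees with $n$ vertices. We call $n$ \emph{admissible} if $Z_n>0$. Limits are taken as $n\to\infty$ through all admissible values, which are, with finitely many exceptions, the $n\equiv1$ modulo $\gcd\{k:\omega_k>0\}$.

The \emph{simply generated tree} $\cT_n$ is an $n$-vertex plane tree drawn with probability proportional to its weight. Given $\cT_n$, draw the structures $\beta_n(v)\in\cR[d^+(v)]$ independently, with probabilities proportional to $\kappa$. Thus
\begin{equation}
	\label{eq:law}
	\Prob\big((\cT_n,\beta_n)=(T,\beta)\big)=\frac1{Z_n}\prod_{v\in T}\frac{\kappa(\beta(v))}{|\beta(v)|!}.
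\end{equation}

\subsection{Types of weight sequences}
Let $\rho$ be the radius of convergence of $\phi(t)=\sum_k\omega_kt^k$. On $[0,\rho)$, the mean $\psi(t)=t\phi'(t)/\phi(t)$ of the law $(\omega_kt^k/\phi(t))_k$ is continuous and strictly increasing. Put $\nu=\lim_{t\uparrow\rho}\psi(t)$, or $\nu=0$ if $\rho=0$. The weights have \emph{type I} if $\nu\ge1$, \emph{type II} if $0<\nu<1$, and \emph{type III} if $\nu=0$, that is, if $\rho=0$.

If $\nu>1$, define $\tau$ by $\psi(\tau)=1$; otherwise put $\tau=\rho$. When $0<\nu\le1$, the function $\phi(t)/t$ decreases on $(0,\rho)$, so $\tau$ and $\phi(\tau)$ are finite in all cases. The law
\[
	\pi_k=\omega_k\tau^k/\phi(\tau),\qquad k\ge0,
\]
has mean $\mu=\min(\nu,1)$. In type III it is the point mass at $0$. For $R\in\cR[k]$ put
\[
	p_R=\pi_k\,\frac{\kappa(R)}{k!\,\omega_k},
\]
with $p_R=0$ if $\omega_k=0$.

\subsection{The modified Galton--Watson tree}
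\label{sec:limit}
The enriched tree $(\hat\cT,\hat\beta)$ grows from a \emph{special} root by independent choices.
\begin{itemize}
	\item A \emph{normal} vertex draws the structure $R$ with probability $p_R$. Its $|R|$ children are normal.
	\item A special vertex draws $R$ with probability $|R|p_R$. One of its $|R|$ children, chosen uniformly, is special and the others are normal. With the remaining probability $1-\mu$ it draws the symbol $\infty$ and has infinitely many children, all normal.
\end{itemize}
Equivalently, $\hat\cT$ is the modified Galton--Watson tree of \cite[Sec.~5]{Ja}, and its vertices of finite degree are decorated in the same way as those of $\cT_n$. The special vertices form a path, the \emph{spine}.

\subsection{The space of enriched trees}
Let $X$ be the one-point compactification, by the point $\infty$, of the discrete space $\{*\}\sqcup\bigsqcup_k\cR[k]$. (If there are only finitely many structures, then $\infty$ is isolated and is never drawn.) Put $|*|=0$ and $|\infty|=\infty$. As each $\cR[k]$ is finite, the size is a continuous map from $X$ to $\NN_0\cup\{\infty\}$.

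We regard plane trees as subtrees of the Ulam--Harris tree, whose vertex set $\VHT$ consists of the finite words over $\NN$. Setting $\beta(v)=*$ for $v\notin T$ makes $(T,\beta)$ a point of the product space $X^{\VHT}$. The enriched plane trees, with infinite trees and infinite degrees allowed, form a subspace $\mathfrak A$.

\section{Probabilistic tools}
\label{sec:tools}
Hoeffding's inequality~\cite{Ho} says that a binomial variable $B$ with parameters $n$ and $q$ satisfies
\[
	\Prob(|B/n-q|\ge\epsilon)\le2e^{-2\epsilon^2n}\qquad\text{for all }\epsilon>0.
\]
We also use two consequences of the Stone--Weierstrass theorem for a compact metric space $X$. Weak convergence on $X^{j+1}$ can be tested on the functions $g(x_1,\ldots,x_j)f(x_{j+1})$, where $g$ is continuous and $f$ runs through a set with dense span in $C(X)$. Weak convergence on a countable power of $X$ follows from that of the finite-dimensional marginals.

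\section{Local limits of random enriched trees}
\label{sec:results}

\subsection{Convergence near the root}
\label{sec:root}

\begin{theorem}[Local convergence of enriched trees, {\cite[Thm.~6.2]{St}}]
	\label{te:main}
	For weights of any type, $(\cT_n,\beta_n)$ converges in distribution to $(\hat\cT,\hat\beta)$ in the space $\mathfrak A$.
\end{theorem}

Janson's theorem is the case in which there is one structure of each size.

\subsection{Convergence near a random vertex}
\label{sec:random}
Let $u$ be a uniform vertex of $\cT_n$. Let $H_{n,k}$ be the enriched fringe subtree at the $k$th ancestor of $u$, pointed at $u$. It equals a placeholder $\diamond$ if there is no such ancestor.

The limit, which goes back to Aldous~\cite{Al}, grows backwards. Call a tree grown from a normal root a \emph{normal tree}; it is almost surely finite, since $\mu\le1$ and $\pi_0>0$. Let $u_0$ be the root of a normal tree. For $i=1,2,\ldots$, let $u_i$ draw a structure as a special vertex does. Unless it draws $\infty$, make $u_{i-1}$ a uniformly chosen child of $u_i$, and attach independent normal trees at the other children. If none of $u_1,\ldots,u_k$ draws $\infty$, let $H_k^*$ be the tree rooted at $u_k$ and pointed at $u_0$.

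If $\mu<1$, fix a sequence $\Omega_n\to\infty$ with $\Prob(|\beta_n(o)|>\Omega_n)\to1-\mu$. By Theorem~\ref{te:main}, any sequence that grows slowly enough will do. Give the first $u_i$ that draws $\infty$ a structure distributed as $\beta_n(o)$ conditioned on $|\beta_n(o)|>\Omega_n$ instead. Complete this step as before and stop. Call the resulting pointed tree $G_n^*$.

In $\cT_n$, take the first vertex of outdegree greater than $\Omega_n$ on the path from $u$ to $o$, and let $G_n$ be the enriched fringe subtree there, pointed at $u$. Put $G_n=\diamond$ if this vertex does not exist or equals $u$. In such a pointed tree, consider the child of the root that leads to the marked vertex. The operator $P_m$ turns each of its siblings more than $m$ places away into a \emph{blank}, that is, a leaf without a structure. We put $P_m(\diamond)=\diamond$.

\begin{theorem}[Convergence near a uniform vertex, {\cite[Thms.~6.5(1) and~6.6]{St}}]
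	\label{te:random}
	\leavevmode
	\begin{enumerate}
		\item In type I, $\dtv(H_{n,k},H_k^*)\to0$ for each $k\ge0$.
		\item In types II and III, $\dtv(P_m(G_n),P_m(G_n^*))\to0$ for each $m\ge0$. In particular, $\Prob(G_n=\diamond)\to0$.
	\end{enumerate}
\end{theorem}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of the root limit in Section~\ref{sec:root}}
\label{sec:proofroot}

A \emph{forest} is a finite sequence of plane trees.

\begin{lemma}[Forests with given degrees]
	\label{le:count}
	Let $m\ge1$, and let $r,d_1,\ldots,d_m\in\NN_0$ satisfy $\sum_id_i=m-r$. There are $r(m-1)!$ forests of $r$ trees on the vertex set $[m]$ in which each vertex $i$ has outdegree $d_i$. If $m\ge2$ and $r\ge1$, then the tree in any given position has root $i$ in a proportion
	\[
		\frac1{m-1}\Big(1+\frac{d_i-1}{r}\Big)
	\]
	of these forests.
\end{lemma}

\begin{proof}
	The cases $m=1$ and $r=0$ are immediate. Otherwise, delete the root $i$ of the given tree and put its subtrees in its place. This is a bijection onto the forests of $r-1+d_i$ trees on the other vertices. By induction there are $(r-1+d_i)(m-2)!$ of those. Both claims follow, since $\sum_i(r-1+d_i)=r(m-1)$.
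\end{proof}

In types I and II, the weight sequence $(\pi_k)$ defines the same tree $\cT_n$ as $(\omega_k)$, because it multiplies the weight of every $n$-vertex tree by $\tau^{n-1}\phi(\tau)^{-n}$. Let $q_n$ be the total $\pi$-weight of the $n$-vertex trees.

\begin{lemma}[Subexponential decay]
	\label{le:subexp}
	In types I and II, $\liminf q_n^{1/n}\ge1$ along the admissible $n$.
\end{lemma}

\begin{proof}
	The series $\Pi(t)=\sum_k\pi_kt^k$ satisfies $\Pi(t)\ge t$ for all $t>0$. Indeed, Jensen's inequality gives $\Pi(t)\ge t^\mu$, which suffices unless $\mu<1<t$; and in that case $\tau=\rho$, so $\Pi(t)=\infty$. Decomposing trees at the root shows that $Q(z)=\sum_nq_nz^n$ satisfies $Q(z)=z\Pi(Q(z))\ge zQ(z)$. Hence $Q(z)=\infty$ for all $z>1$, and so $\limsup_aq_{a+1}^{1/a}\ge1$.

	Replace the rightmost leaf of a tree with $b$ vertices by a tree with $a+1$ vertices. Given $a$, both trees can be recovered: the second is the only fringe subtree with $a+1$ vertices that contains the new rightmost leaf. As $\pi_0\le1$, we get $q_{b+a}\ge q_b\,q_{a+1}$.

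	Fix $a\ge1$. Write an admissible $n$ as $b+ia$, where $b$ is the least admissible number congruent to $n$ modulo $a$. Only finitely many $b$ occur, and $q_n\ge q_b\,q_{a+1}^i$. Thus $\liminf q_n^{1/n}\ge q_{a+1}^{1/a}$ for every $a$.
\end{proof}

Let $N_R$ be the number of vertices of $(\cT_n,\beta_n)$ that carry the structure $R$, and put $N=(N_R)_R$.

\begin{lemma}[Frequencies]
	\label{le:lln}
	For weights of any type and each structure $R$, we have $N_R/n\to p_R$ in probability.
\end{lemma}

\begin{proof}
	Let $L_k$ count the vertices of outdegree $k$; we may assume $\omega_k>0$. Given $\cT_n$, the count $N_R$ for $R\in\cR[k]$ is binomial with parameters $L_k$ and $\kappa(R)/(k!\,\omega_k)$. So it suffices to show that $L_k/n\to\pi_k$ in probability.

	Label the vertices by $[n]$ uniformly at random, and let $Y_i$ be the outdegree of vertex $i$. Each plane tree has $n!$ labellings. By Lemma~\ref{le:count}, each $y\in\NN_0^n$ with sum $n-1$ comes from $(n-1)!$ labelled trees. Hence, for such $y$,
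	\begin{equation}
		\label{eq:word}
		\Prob(Y=y)=\frac1{nZ_n}\prod_{i=1}^n\omega_{y_i}.
	\end{equation}

	\emph{Types I and II.} Using the weights $\pi$ in \eqref{eq:word}, we see that the law of $Y$ is at most $1/q_n$ times that of $n$ independent samples from $\pi$. By Hoeffding's inequality and Lemma~\ref{le:subexp},
	\[
		\Prob(|L_k/n-\pi_k|\ge\epsilon)\le2e^{-2\epsilon^2n}/q_n\to0.
	\]

	\emph{Type III.} Fix $k\ge1$ and $\epsilon>0$. Since $\limsup_K\omega_K^{1/K}=\infty$, there is a $K\ge k$ with
	\[
		\theta:=\frac{\omega_k^K}{\omega_K^k\,\omega_0^{K-k}}\le3^{-K/\epsilon}.
	\]
	Put $c=\lfloor\epsilon n/K\rfloor$, fix $cK$ positions, and consider the sequences $y$ that equal $k$ at all of them. Overwrite the first $ck$ of these entries by $K$ and the others by $0$. This map is injective, preserves the sum, and divides \eqref{eq:word} by $\theta^c$. So these sequences have total probability at most $\theta^c$. Summing over the choice of positions,
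	\[
		\Prob(L_k\ge\epsilon n)\le2^n\theta^c\le2^n\,3^{K/\epsilon-n}\to0.
	\]
	Thus $L_k/n\to0$ in probability for each $k\ge1$. For every $J$, fewer than $n/J$ vertices have outdegree at least $J$. Hence $L_0/n\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
	List $\VHT$ as $v_1,v_2,\ldots$ so that each vertex comes after its parent, for instance by increasing sum of entries. We show by induction on $j\ge0$ that
	\[
		\mathbf x_n=(\beta_n(v_1),\ldots,\beta_n(v_j))\quad\text{converges in distribution to}\quad\hat{\mathbf x}=(\hat\beta(v_1),\ldots,\hat\beta(v_j)).
	\]
	This gives convergence in $X^{\VHT}$, and hence in the subspace $\mathfrak A$, which contains all the trees involved. The case $j=0$ is empty. Assume the claim for some $j$.

	In an enriched tree with values $x\in X^j$ at $v_1,\ldots,v_j$, call a vertex \emph{explored} if it is among $v_1,\ldots,v_j$. Call it \emph{open} if it is not explored, but is the root or a child of an explored vertex. The number of open vertices is
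	\[
		r(x)=1+\sum_{i\le j,\ x_i\ne*}(|x_i|-1).
	\]
	Let $e(x)$ be the indicator that $v_{j+1}$ belongs to the tree, in which case it is open. Explicitly, $e=1$ if $j=0$, and $e(x)=\one\{|x_h|\ge i\}$ if $v_{j+1}$ is the $i$th child of $v_h$. For a structure $R$ put
	\[
		s_R(x)=e(x)\Big(1+\frac{|R|-1}{\max(r(x),1)}\Big),
	\]
	where the fraction is $0$ if $r(x)=\infty$. These formulas define $e$ and $s_R$ as bounded continuous functions on all of $X^j$.

	\emph{One step in the limit tree.} We claim that
	\begin{equation}
		\label{eq:steplimit}
		\Prob(\hat\beta(v_{j+1})=R\mid\hat{\mathbf x})=s_R(\hat{\mathbf x})\,p_R .
	\end{equation}
	Condition on $\hat{\mathbf x}=x$. Both sides vanish if $e(x)=0$, so let $e(x)=1$ and $r=r(x)$. If some $x_i$ is $\infty$, then $r=\infty$ and the spine has ended, so $v_{j+1}$ is normal and \eqref{eq:steplimit} holds.

	Otherwise exactly one open vertex is special. A special vertex draws a structure $S$ and makes a prescribed child special with probability $|S|p_S/|S|=p_S$. So the probability that $\hat{\mathbf x}=x$ and that a prescribed open vertex is special equals $\prod_{x_i\ne*}p_{x_i}$, whichever open vertex we prescribe. Hence $v_{j+1}$ is special with conditional probability $1/r$, and it draws $R$ with probability $(1-1/r)p_R+|R|p_R/r$. This is \eqref{eq:steplimit}.

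	\emph{One step in the finite tree.} Let $n\ge j+2$. Let $m\ge2$ be the number of unexplored vertices of $\cT_n$, and let $N_R'$ of them carry $R$. The probability \eqref{eq:law} depends only on $N$. So, given $\mathbf x_n$ and $N$, the fringe subtrees at the open vertices form a uniform enriched forest of $r(\mathbf x_n)$ trees with structure counts $N'$. Assign structures with these counts to the labels in $[m]$. Each such forest then has the same number $\prod_SN'_S!$ of compatible labellings, so Lemma~\ref{le:count} gives
	\begin{equation}
		\label{eq:stepfinite}
		\Prob(\beta_n(v_{j+1})=R\mid\mathbf x_n,N)=s_R(\mathbf x_n)\,\frac{N_R'}{m-1}.
	\end{equation}
	The last factor is at most $2$. It tends to $p_R$ in probability by Lemma~\ref{le:lln}, because $N'_R$ and $m$ differ from $N_R$ and $n$ by at most $j$.

	\emph{The induction step.} For $g\in C(X^j)$ and $f\in C(X)$ we have to show that
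	\[
		\Ex[g(\mathbf x_n)f(\beta_n(v_{j+1}))]\to\Ex[g(\hat{\mathbf x})f(\hat\beta(v_{j+1}))].
	\]
	It suffices to take $f=1$, $f=\one_{\{*\}}$ and $f=\one_{\{R\}}$, since these functions span a dense subspace of $C(X)$. The first two cases are the induction hypothesis for $g$ and for $g(1-e)$. In the third, the left side is $p_R\,\Ex[(gs_R)(\mathbf x_n)]+o(1)$ by \eqref{eq:stepfinite}, and the right side is $p_R\,\Ex[(gs_R)(\hat{\mathbf x})]$ by \eqref{eq:steplimit}. The induction hypothesis for $gs_R$ completes the proof.
\end{proof}

\subsection{Proof of the limits near a random vertex in Section~\ref{sec:random}}

\begin{proof}[Proof of Theorem~\ref{te:random}]
	A \emph{pattern} $A$ is a finite pointed enriched tree in which some leaves other than the marked vertex may be blank. It \emph{fits at} $u$ if some $H_{n,k}$ arises from $A$ by replacing the blanks with enriched trees. Suppose that $A$ has $\ell\le n$ non-blank vertices, $a_R$ of which carry $R$. Then
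	\begin{equation}
		\label{eq:pattern}
		\Prob(A\text{ fits at }u\mid N)=\frac{\prod_R(N_R)_{a_R}}{(n)_\ell}.
	\end{equation}
	(Without blanks, this is \cite[Lem.~3.1]{BHJ}.) To see it, assign structures with counts $N$ to the labels in $[n]$, so that we draw uniformly from $(n-1)!$ labelled trees. The non-blank vertices of $A$ can be labelled in $\prod_R(N_R)_{a_R}$ ways. Contracting them to one vertex and using Lemma~\ref{le:count}, we see that each labelled pattern occurs in $(n-\ell)!$ trees. Finally, $u$ is the marked vertex with probability $1/n$.

	Let $A$ have no blanks, let its marked vertex have height $k$, and put $p(A)=\prod_Rp_R^{a_R}$. As in the proof of \eqref{eq:steplimit}, $p(A)$ is the probability that $H_k^*$ is defined and equals $A$. Hence the sum of $p(A)$ over these patterns is $\mu^k$.

	(1) By \eqref{eq:pattern} and Lemma~\ref{le:lln}, $\Prob(H_{n,k}=A)\to p(A)$. These limits sum to $\mu^k=1$, so the convergence holds in total variation.

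	(2) A \emph{window} $F$ is a sequence of $2m+1$ finite enriched trees whose middle tree is pointed. Let $p(F)$ be the product of the probabilities $p_S$ of the structures at its vertices. Then $\sum_Fp(F)=\sum_k\mu^k=1/(1-\mu)$. For $|R|>\Omega_n$ and $m<i\le|R|-m$, let $A(F,R,i)$ be the pattern with $R$ at the root, with $F$ at the children $i-m,\ldots,i+m$, and with all other children blank.

	Fix a finite set $\cF$ of windows, and take $n$ so large that their outdegrees are at most $\Omega_n$. For $F\in\cF$, we have $P_m(G_n)=A(F,R,i)$ exactly when this pattern fits at $u$. If $F$ has $\ell$ vertices, $a_S$ of which carry $S$, then \eqref{eq:pattern} gives
	\[
		\Prob\big(P_m(G_n)=A(F,R,i)\big)=\Ex[W_FN_R/n],\qquad W_F=\frac{\prod_S(N_S)_{a_S}}{(n-1)_\ell}.
	\]
	Here $W_F$ is bounded and tends to $p(F)$ in probability. On the other hand, \eqref{eq:stepfinite} with $j=0$ gives $\Prob(\beta_n(o)=R)=|R|\,\Ex[N_R]/(n-1)$. Therefore
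	\[
		\Prob\big(P_m(G_n^*)=A(F,R,i)\big)=p(F)\,\frac{1-\mu}{|R|}\,\frac{\Prob(\beta_n(o)=R)}{\Prob(|\beta_n(o)|>\Omega_n)}=c_n\,p(F)\,\Ex[N_R/n],
	\]
	where $c_n\to1$ does not depend on $F$, $R$ or $i$. Since $\sum_R|R|N_R<n$, the absolute differences of these probabilities, summed over $F\in\cF$, $R$ and $i$, are at most
	\[
		\sum_{F\in\cF}\Ex|W_F-c_np(F)|\to0.
	\]
	The patterns in this sum carry at least $(1-2m/\Omega_n)(1-\mu)\sum_{F\in\cF}p(F)$ of the law of $P_m(G_n^*)$. This is arbitrarily close to $1$ when $\cF$ and $n$ are large, which proves the claim.
\end{proof}

\end{document}
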